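\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{{}^{\N}\N}}
\newcommand{\Cantor}{{{}^{\N}\{0,1\}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[The Reznichenko property and $\fb$]{A direct proof that the Reznichenko property first fails at $\fb$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ko\v{c}inac and Scheepers conjectured, and Tsaban proved, that the bounding number $\fb$ is the least size of a set of reals $X$ for which $C_p(X)$ lacks the Reznichenko property. The known proof rests on Simon's non-feeble filter, which is constructed in one way if $\fb<\fd$ and in another if $\fb=\fd$. We give a short proof from the definitions, with no division into cases. One recursion produces a set $X$ of size $\fb$ such that the coordinate functions accumulate at both of the constant functions $0$ and $1$. The Reznichenko property at these two points would bound an unbounded family.
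\end{abstract}

\maketitle

\section{Introduction}

In a Fr\'echet-Urysohn space, the closure of a set is reached by convergent sequences of points. Reznichenko proposed to use sequences of finite sets instead (see \cite{MaTi}). A space $Y$ has the \emph{Reznichenko property}, or is \emph{weakly Fr\'echet-Urysohn}, if the following holds.
\begin{quote}
Whenever $A\sbst Y$ and $y\in\cl{A}\sm A$, there are pairwise disjoint finite sets $F_0,F_1,\ldots\sbst A$ such that every neighborhood of $y$ meets almost all of them.
\end{quote}
Here and below, \emph{almost all} means all but finitely many. We consider this property for the space $C_p(X)$ of continuous functions from a set of reals $X$ to $\mathbb{R}$, with the pointwise topology.

A function $h\in\NN$ \emph{bounds} a family $G\sbst\NN$ if each $g\in G$ satisfies $g(n)\le h(n)$ for almost all $n$. The least size of a family with no bound is the uncountable cardinal $\fb$. The following was conjectured by Ko\v{c}inac and Scheepers \cite{FunRez}.

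\begin{thm}[Tsaban \cite{Tsaban}]\label{main}
The least cardinality of a set of reals $X$ such that $C_p(X)$ fails to have the Reznichenko property is $\fb$.
\end{thm}

In \cite{Tsaban}, the lower bound comes from the Ko\v{c}inac-Scheepers theorem on spaces whose finite powers are Hurewicz \cite{coc7}. The upper bound passes through Sakai's duality theorem \cite{Sakai} and a translation of covers into filters, and ends by quoting Simon's theorem that some filter with $\fb$ generators is not feeble. Simon and Tsaban \cite{ST} later pointed out that the appeal to duality can be replaced by an easier argument. The real difficulty lies in Simon's theorem.

The proofs of that theorem in \cite[Example 3.5]{Laf} and \cite[Theorem 9.10]{Blass} treat two cases, according to the value of the dominating number $\fd$. If $\fb<\fd$, the generators have the form $\{n: f(n)<g(n)\}$, where $f$ runs through a directed unbounded family and $g$ is dominated by no member of it. If $\fb=\fd$, one takes a dominating family of interval partitions, and the generators are unions of even-numbered intervals. Each case needs its own verification.

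We borrow the alternating intervals from the second case, and show that they always suffice. A family of partitions that is merely unbounded still provides long intervals, but gives no control over their parity. We therefore keep \emph{both} the even and the odd unions centered, and apply the Reznichenko property twice. This removes the first construction, the dominating family, and the case distinction. The other ingredients are standard, and we include their proofs. Lemma \ref{int} is the usual argument that filters with fewer than $\fb$ generators are feeble (see \cite{Blass}). The reduction to a countable set in Proposition \ref{lower} is the easy half of the Arkhangel'ski\u{\i}-Pytkeev theorem on tightness. Neighborhood bases and coordinate functions are used as they are in \cite{ST} for the Pytkeev property.

\section{A proof of the theorem}

Let $\N=\{0,1,\dots\}$. All intervals are intervals in $\N$. Both halves of the theorem use the following lemma.

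\begin{lem}\label{int}
Let $\cA$ be a family of fewer than $\fb$ infinite subsets of $\N$, and let $g\in\NN$. There are $0=n_0<n_1<\cdots$ such that $g(n_k)<n_{k+1}$ for all $k$, and each $a\in\cA$ meets almost all of the intervals $[n_k,n_{k+1})$.
\end{lem}

\begin{proof}
Let $h$ bound the functions $n\mapsto\min\{m\in a: m\ge n\}$, $a\in\cA$, and put $n_{k+1}=1+\max\{n_k,g(n_k),h(n_k)\}$.
\end{proof}

\begin{prop}\label{lower}
If $X$ is a set of reals and $|X|<\fb$, then $C_p(X)$ has the Reznichenko property.
\end{prop}

\begin{proof}
Let $A\sbst C_p(X)$ and $f\in\cl{A}\sm A$. The sets
\[
W(\bar x)=\{u\in C_p(X): |u(x_j)-f(x_j)|<1/m \text{ for } j=1,\dots,m\},
\]
where $m\ge1$ and $\bar x=(x_1,\dots,x_m)\in X^m$, form a base at $f$ of size less than $\fb$. For each $m$, the open sets $\{\bar x\in X^m: u\in W(\bar x)\}$, $u\in A$, cover the second countable space $X^m$. Taking a countable subcover for each $m$, we obtain a countable $B\sbst A$ with $f\in\cl{B}$.

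Since $f\notin B$, each $W(\bar x)$ contains infinitely many elements of $B$. List $B$ without repetitions as $\{u_n:n\in\N\}$, and apply Lemma \ref{int} to the sets $\{n:u_n\in W(\bar x)\}$, with any $g$. The finite sets $F_k=\{u_n: n_k\le n<n_{k+1}\}$ are as required.
\end{proof}

We regard $\Cantor$ as a set of reals by identifying it with the Cantor set. A sequence $x\in\Cantor$ has a \emph{change} in an interval $I$ at each $m$ such that $m,m+1\in I$ and $x(m)\ne x(m+1)$.

\begin{prop}\label{upper}
There is a set $X\sbst\Cantor$ with $|X|\le\fb$ such that $C_p(X)$ fails to have the Reznichenko property.
\end{prop}

\begin{proof}
Fix an unbounded family $\{g_\alpha:\alpha<\fb\}\sbst\NN$. By enlarging the functions, we may assume that they are increasing. We choose $x_\alpha\in\Cantor$, $\alpha<\fb$, by recursion, so that:
\begin{enumerate}
\item For each finite $s\sbst\fb$ and each $i\in\{0,1\}$, the set
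\[
E^i_s=\{n: x_\alpha(n)=i\text{ for all }\alpha\in s\}
\]
is infinite.
\item For all $\alpha$ and $n$, the sequence $x_\alpha$ has at most one change in $[n,g_\alpha(n)]$.
\end{enumerate}
At stage $\alpha$, the sets $E^i_s$ with $s\sbst\alpha$ are already defined and infinite, and there are fewer than $\fb$ of them. Apply Lemma \ref{int} to these sets and $g_\alpha$, and put
\[
x_\alpha(n)=k\bmod 2\qquad\text{for } n_k\le n<n_{k+1}.
\]
Each $E^i_s$ meets infinitely many intervals $[n_k,n_{k+1})$ with $k\equiv i\pmod 2$, so $E^i_{s\cup\{\alpha\}}$ is infinite. Thus (1) is preserved. If $n_k\le n<n_{k+1}$, then $g_\alpha(n)\le g_\alpha(n_{k+1})<n_{k+2}$. Hence $[n,g_\alpha(n)]\sbst[n_k,n_{k+2})$, and (2) holds.

Let $X$ consist of all finite modifications of the sequences $x_\alpha$. Then $|X|\le\fb$, and the coordinate functions $e_n\in C_p(X)$, $e_n(x)=x(n)$, are distinct and nonconstant. Let $A=\{e_n:n\in\N\}$. By (1), on any finite subset of $X$ some $e_n$ is identically $0$ and some $e_n$ is identically $1$. So both constant functions $0$ and $1$ lie in $\cl{A}\sm A$.

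Suppose that $C_p(X)$ has the Reznichenko property. Apply it to $A$ at each constant function $i\in\{0,1\}$, and consider the neighborhoods $\{u:|u(x_\alpha)-i|<1\}$. Passing from the functions $e_n$ to their indices, we obtain:
\begin{itemize}
\item[$(*)$] For each $i\in\{0,1\}$, there are pairwise disjoint finite sets $F^i_0,F^i_1,\ldots\sbst\N$ such that each $x_\alpha$ takes the value $i$ somewhere in $F^i_k$, for almost all $k$.
\end{itemize}
By disjointness, for each $n$ we can choose $k\ge n$ and $h(n)\ge n$ such that $F^0_k\cup F^1_k\sbst[n,h(n)]$.

Fix $\alpha$. By $(*)$, for all large $n$ the sequence $x_\alpha$ has a change in $[n,h(n)]$. For all large $n$, it therefore has another in $[h(n),h(h(n))]$, and (2) gives
\[
g_\alpha(n)<h(h(n)).
\]
Thus $h\circ h$ bounds $\{g_\alpha:\alpha<\fb\}$, a contradiction.
\end{proof}

Propositions \ref{lower} and \ref{upper} together prove Theorem \ref{main}.

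\section{Consequences}

The same example yields the related results on filters and covers, because the last part of the proof shows that $(*)$ is false. In the next two proofs, $X$ and $e_n$ are as in Proposition \ref{upper}.

A nonprincipal filter on $\N$ is \emph{feeble} if $\N$ can be partitioned into finite sets so that each member of the filter meets almost all of them.

\begin{cor}[Simon]
Some nonprincipal filter on $\N$ is generated by $\fb$ sets and is not feeble.
\end{cor}

\begin{proof}
For each $i\in\{0,1\}$, the sets $\{n:x(n)=i\}$, $x\in X$, generate a nonprincipal filter. If both filters were feeble, then $(*)$ would hold.
\end{proof}

Consider countable covers that do not have the whole space as a member. Such a cover is \emph{large} if each point lies in infinitely many members, and is an \emph{$\omega$-cover} if each finite set is included in a member. In an $\omega$-cover, each finite set is in fact included in infinitely many members. A cover is \emph{groupable} if it can be partitioned into infinitely many finite pieces so that, for each point, almost every piece has a member containing that point. It is \emph{$\omega$-groupable} if the same holds with finite sets in place of points.

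\begin{cor}[\cite{Tsaban}]
For Borel, open, or clopen covers, the least size of a set of reals failing any given one of the following properties is $\fb$:
\begin{enumerate}
\item[(a)] Every large cover has a groupable subcover.
\item[(b)] Every $\omega$-cover has an $\omega$-groupable subcover.
\item[(c)] Every $\omega$-cover has a groupable subcover.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\{U_n:n\in\N\}$ be a cover, listed without repetitions, of a set of size less than $\fb$. Apply Lemma \ref{int} to the sets $\{n:F\sbst U_n\}$, where $F$ ranges over singletons for (a) and (c), and over finite sets for (b). The intervals give the required partition.

Conversely, $\{e_n^{-1}(0):n\in\N\}$ and $\{e_n^{-1}(1):n\in\N\}$ are clopen $\omega$-covers of $X$. Since $(*)$ is false, one of them has no groupable subcover. So $X$ fails all nine properties.
\end{proof}

Coordinate functions also give the filter criterion of \cite{Tsaban} directly. Suppose that $C_p(Z)$ has the Reznichenko property, and that $\Psi\colon Z\to P(\N)$ is a continuous map whose image is a subbase for a nonprincipal filter. Let $u_n$ be the characteristic function of the clopen set $\{z:n\in\Psi(z)\}$. The constant function $1$ is in the closure of $\{u_n:n\in\N\}$ and differs from each $u_n$. Apply the Reznichenko property there, and choose one index for each function used. This gives infinitely many disjoint finite subsets of $\N$, almost all of which meet any given member of the filter. Adding at most one unused number to each of them produces a partition of $\N$, so the filter is feeble.

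\begin{thebibliography}{9}

\bibitem{Blass}
A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory (M. Foreman and A. Kanamori, eds.), Springer, 2010, 395--489.

\bibitem{FunRez}
Lj. D. R. Ko\v{c}inac and M. Scheepers, \emph{Function spaces and a property of Reznichenko}, Topology and its Applications \textbf{123} (2002), 135--143.

\bibitem{coc7}
Lj. D. R. Ko\v{c}inac and M. Scheepers, \emph{Combinatorics of open covers (VII): Groupability}, Fundamenta Mathematicae \textbf{179} (2003), 131--155.

\bibitem{Laf}
C. Laflamme, \emph{Strong meager properties for filters}, arXiv:math/9312204.

\bibitem{MaTi}
V. I. Malykhin and G. Tironi, \emph{Weakly Fr\'echet-Urysohn and Pytkeev spaces}, Topology and its Applications \textbf{104} (2000), 181--190.

\bibitem{Sakai}
M. Sakai, \emph{The Pytkeev property and the Reznichenko property in function spaces}, Note di Matematica \textbf{22} (2003), no.~2, 43--52.

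\bibitem{ST}
P. Simon and B. Tsaban, \emph{On the Pytkeev property in spaces of continuous functions}, Proceedings of the American Mathematical Society \textbf{136} (2008), 1125--1135.

\bibitem{Tsaban}
B. Tsaban, \emph{The minimal cardinality where the Reznichenko property fails}, arXiv:math/0304024.

\end{thebibliography}

\end{document}
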